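# The kernel of the Kirwan map for nonabelian groups and complex-oriented coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada and Landweber showed that the relations in the K-theory of an abelian symplectic quotient are generated by classes that vanish over half-spaces. We extend their theorem, integrally, to every compact connected Lie group and to singular zero levels. The relations are obtained by inducing half-space classes from Levi subgroups. We then prove the same presentation in every complex-oriented cohomology theory when the action on the zero level is free. For a locally free action we invert only the orders of the stabilizers on that level. For integral cohomology and a torus, this removes the quasi-freeness hypothesis of Tolman and Weitsman.

## 1. Introduction

### 1.1 Setting

Let $G$ be a compact connected Lie group with maximal torus $T$ and closed Weyl chamber $\mathfrak t_+$. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product. Let $M$ be a Hamiltonian $G$-manifold with equivariant moment map $\mu$, and let $\mu_T$ be the projection of $\mu$ to $\mathfrak t$. For $\xi\in\mathfrak g$, write $G_\xi$ for its centralizer and $M^\xi$ for the zero set of its vector field. Put
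$$\mu^\xi=\langle\mu,\xi\rangle,\qquad M_\xi=\{\mu^\xi\le 0\},\qquad Z=\mu^{-1}(0),$$
$$\mathcal B=\{\beta\in\mathfrak t_+\smallsetminus 0:\ M^\beta\cap\mu^{-1}(\beta)\neq\emptyset\}.$$
The set $\mathcal B$ indexes the critical sets of $|\mu|^2$ outside $Z$.

We use two hypotheses. Here $\mathfrak t_x$ is the Lie algebra of the stabilizer of $x$ in $T$.

* **(H1)** The map $\mu$ is proper, and only finitely many affine subspaces $\mu_T(x)+\mathfrak t_x^\perp\subset\mathfrak t$ occur for $x\in M$.
* **(H2)** For some $\eta$ in the centre of $\mathfrak g$, the function $\mu^\eta$ is proper and bounded below, and $M^T$ has finitely many components.

Compact manifolds satisfy (H2) with $\eta=0$. For a torus, (H2) is the hypothesis of Harada and Landweber. By Lemma 1, (H2) implies (H1), and (H1) implies that $\mathcal B$ is finite. Hypothesis (H1) requires neither fixed points nor a proper component of $\mu$.

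Let $h$ be equivariant K-theory $K_G^*$ or a complex-oriented Borel theory $E_G^*$. The *Kirwan map* is the restriction $\kappa:h(M)\to h(Z)$. For a subgroup $L$, put $h_L(Y)=h(G\times_LY)$. If $L$ is $T$ or $G_\beta$, then $G/L$ is a complex flag manifold. For a $G$-space $Y$, integration over $G/L$ defines
$$\operatorname{Ind}_L^G:\ h_L(Y)=h(Y\times G/L)\longrightarrow h(Y).$$
Define
$$\mathcal K_\beta(h)=\ker\big(h_{G_\beta}(M)\to h_{G_\beta}(M_\beta)\big),\qquad 
\mathcal J(h)=\sum_{\beta\in\mathcal B}\operatorname{Ind}_{G_\beta}^G\mathcal K_\beta(h).$$

### 1.2 Previous results

**Tori.** Tolman and Weitsman [TW] proved that the half-space ideals generate $\ker\kappa$ in rational cohomology. For tori of higher rank, their integral version [TW, §6] assumes that the action on all of $M$ is quasi-free. The main theorem of Harada and Landweber [HL1] says that $\ker\kappa=\mathcal J(K_T^*)$ under (H2), when $T$ acts freely on $Z$. It was observed in [GHHK] that any regular level is allowed. Goldin [G] treats a smaller set of directions in rational cohomology, and [HL1] asks for a K-theoretic analogue. Leung [Leu] treats reduction by subtori and weight varieties in K-theory.

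**Nonabelian groups.** Martin [M] compares the quotients by $G$ and by $T$ rationally, using the annihilator of an Euler class; see also [JMW]. The preprint [HL3] gives an annihilator description in K-theory. It assumes that $M$ is compact, that $\pi_1G$ is torsion-free, and that $0$ is regular for both $\mu$ and $\mu_T$. In algebraic geometry, relations obtained by pushing forward from unstable loci appear in [ES1] and [FR]. They suggested the definition of $\mathcal J(h)$.

**Surjectivity.** The map $\kappa$ is onto in rational cohomology [K] and in K-theory [HL2]. Pomerleano and Teleman [PT] prove that it is onto in Morava K-theories and in Landweber-exact theories. They also prove that it is split onto over $MU[1/\ell]$, and hence over $\mathbb Z[1/\ell]$, where $\ell$ is the least common multiple of the orders of the stabilizers on $Z$. To my knowledge, no corresponding theorem on the kernel was known.

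### 1.3 New results

**Theorem A.** *Let $G$ be any compact connected Lie group, and assume (H1). With no assumption on the action on $Z$, the sequence*
$$0\to\mathcal J(K_G^*)\to K_G^*(M)\xrightarrow{\ \kappa\ }K_G^*(Z)\to0$$
*is exact. Moreover, let $\mathcal K^T_\beta=\ker(K_T^*(M)\to K_T^*(M_\beta))$, and let $\kappa_T:K_T^*(M)\to K_T^*(\mu_T^{-1}(0))$ be the abelian Kirwan map. Then*
$$\ker\kappa=\sum_{\beta\in\mathcal B}\operatorname{Ind}_T^G\mathcal K_\beta^T=\operatorname{Ind}_T^G(\ker\kappa_T).\tag{1}$$

The main theorem of [HL1] is the case where $G=T$, (H2) holds, and the action on $Z$ is free.

**Theorem B.** *Let $G$ be any compact connected Lie group. Assume (H2) and that $0$ is a regular value of $\mu$. Let $\ell$ be the least common multiple of the orders of the stabilizers of points of $Z$. For every $MU[1/\ell]$-module spectrum $E$, the sequence*
$$0\to\mathcal J(E_G^*)\to E_G^*(M)\xrightarrow{\ \kappa\ }E_G^*(Z)=E^*(M/\!/G)\to0$$
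*is exact. In particular, if $G$ acts freely on $Z$, then*
$$H^*(M/\!/G;\mathbb Z)\cong H_G^*(M;\mathbb Z)\Big/\sum_{\beta\in\mathcal B}\operatorname{Ind}_{G_\beta}^G\ker\big(H^*_{G_\beta}(M;\mathbb Z)\to H^*_{G_\beta}(M_\beta;\mathbb Z)\big).$$

Nothing is assumed about stabilizers off $Z$, torsion in the fixed sets, or the torsion primes of $G$. Without inverting $\ell$, the sequence need not be exact, because surjectivity can fail [PT, §1.3].

**Theorem C.** *Let $M$ be compact, and suppose that the isotropy weights at points of $M^T$ span $\mathfrak t$. Let $r=\dim T$. Let $\Xi$ be the finite set of unit vectors in $\mathfrak t$ that are orthogonal to $r-1$ linearly independent isotropy weights. Then $\mathcal B$ may be replaced by $\Xi$ in (1). If $G=T$, it may also be replaced by $\Xi$ in Theorem B.*

For a torus, $\Xi$ does not depend on the level of reduction, whereas $\mathcal B$ does. Goldin's set of wall normals is the subset of $\Xi$ obtained by taking all $r-1$ weights at one fixed point. The two sets agree if $r\le2$, or if the same weight lines occur at every fixed point. In those cases Theorem C answers the question in [HL1]. I do not prove that Goldin's smaller set suffices in general.

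The new content of these theorems is the description of the kernel. Surjectivity is reproved along the way.

The proof of Theorem A uses the shifted function $|\mu+R\beta|^2$ of [TW], viewed on the product of $M$ with a coadjoint orbit. That method needs the Atiyah–Bott lemma, which fails in integral cohomology. For Theorem B we therefore apply it to correspondences in complex cobordism, and compare $M$ with a bundle of compactifications of $G_{\mathbb C}$. The use of a diagonal class to control all classes at once is borrowed from algebraic geometry, as in [ES2].

## 2. Preliminaries

**Lemma 1.** *(H2) implies (H1) and that $M^\eta$ is compact. (H1) implies that $\mathcal B$ is finite.*

*Proof.* Assume (H2). Then $\mu$ is proper. Every nonempty closed $T$-invariant symplectic submanifold contains a $T$-fixed point, because the minimum set of $\mu^\eta$ on it is a compact Hamiltonian $T$-manifold.

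Each component of $M^\eta$ is closed in a level set of $\mu^\eta$, so it is compact. It also contains a component of $M^T$. Hence there are finitely many, and $M^\eta$ is compact.

For $x\in M$, let $W$ be the component through $x$ of the fixed set of $\mathfrak t_x$, and choose $y\in W^T$. Then $\mathfrak t_x^\perp$ is spanned by the weights of $T_yW$, and $\mu_T(x)+\mathfrak t_x^\perp=\mu_T(y)+\mathfrak t_x^\perp$. This leaves finitely many possibilities.

Finally, if $x\in M^\beta\cap\mu^{-1}(\beta)$, then $\beta$ is the point of $\mu_T(x)+\mathfrak t_x^\perp$ nearest to $0$. ∎

### Cohomology theories

From now on, $h$ is either representable equivariant K-theory or a theory $Y\mapsto E_G^*(Y\times N)$. Here $N$ is a closed $G$-manifold and $E$ is an $MU$-module spectrum; a module structure up to homotopy is enough. The definitions of §1.1 apply to all these theories. We suppress degrees and allow manifolds to have components of different dimensions.

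A real $G$-bundle is *stably complex* if its sum with some complex $G$-bundle is given an invariant complex structure. We use the usual Pontryagin–Thom pushforwards for two kinds of maps:

* closed embeddings with stably complex normal bundle;
* projections whose fibre is a closed stably complex manifold.

These pushforwards are functorial, satisfy the projection formula, and commute with restriction to open sets. For projections they commute with every base change. For a closed embedding $i:\Sigma\to U$, the image of $i_!$ is the kernel of $h(U)\to h(U\smallsetminus\Sigma)$. In particular, this image does not depend on the orientation.

**Definition.** The theory $h$ is *regular* if it has the following Atiyah–Bott property. Let $L\subset G$ be a closed connected subgroup and $S\subset L$ a central circle. Let $Y$ be a compact $L$-manifold, possibly with boundary, on which $S$ acts trivially. Let $\nu\to Y$ be a complex $L$-bundle with no nonzero $S$-fixed vectors. Then the Euler class $e(\nu)$ acts injectively on $h_L(Y)$.

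We will use the following standard argument. Let $g$ be an invariant Morse–Bott function that is proper and bounded below and has compact critical set. Suppose that its negative bundles are complex and that their Euler classes act injectively. If $C_s$ is the critical set at level $s$, then
$$0\to h(C_s)\xrightarrow{\ t\ }h(\{g<s+\varepsilon\})\to h(\{g<s\})\to0\tag{2}$$
is exact. Indeed, the Thom map $t$ followed by restriction to $C_s$ is multiplication by the Euler class. Consequently every class on an open sublevel set extends to the whole manifold, and is determined by its restriction to the critical points in that sublevel set.

For regular $h$, the Euler class condition holds for $g=\mu^\xi$ with $\xi$ central. To see this, take a generic circle in the closure of $\exp\mathbb R\xi$.

**Lemma 2** ([HL2]). *$K_G^*$ is regular.*

*Proof.* Pullback along the multiplication $m:L\times S\to L$ is a split injection $K_L^*(Y)\to K_L^*(Y)[z^{\pm1}]$. It sends $\nu$ to $\bigoplus_{k\ne0}\nu_kz^k$, where $\nu_k$ is the subbundle of weight $k$. Up to sign, the leading coefficient of $m^*e(\nu)$ is a line bundle, hence a unit. ∎

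Put $\Lambda=MU[1/\ell]$, where for now $\ell\geq1$ is arbitrary. Call a closed stably complex $G$-manifold $N$ *admissible* if, for each $\gamma\in\mathfrak g$, it has a $G_\gamma$-invariant Morse–Bott function with critical set $N^\gamma$. Compact Hamiltonian $G$-manifolds are admissible.

**Lemma 3.** *If $N$ is admissible, then $\Lambda_G^*(-\times N)$ is regular.*

For $N$ a point, this is the cobordism Atiyah–Bott lemma of [PT, §3]. We include a proof. Its first step follows [La1] and [PT].

*Proof.* We may assume that $Y$ is connected. Let $B$ be a CW model of $EL\times_LY$ with finite connected skeleta $B_n$.

*Step 1: a class in $\Lambda^*(B)$ that vanishes on every $B_n$ is zero.* By the completion theorem [AS], the tower $K^*(B_n)$ is Mittag-Leffler. So, given $u\in H^{2j}(B;\mathbb Q)$ with $j>0$, there is a class in $K^0(B)$ whose Chern character on $B_{2j+1}$ is a nonzero multiple of $u$. Its $j$-th Conner–Floyd class maps to a nonzero multiple of $u$. Odd classes are handled by suspension. Thus the image of $\Lambda^*(B)$ spans $H^*(B;\mathbb Q)$.

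There is a natural isomorphism $\Lambda^*(B_n)\otimes\mathbb Q\cong H^*(B_n;\mathbb Q)\otimes\Lambda^*$. It follows that the images of $\Lambda^q(B)$ and $\Lambda^q(B_{n+1})$ in $\Lambda^q(B_n)$ have the same rank. The latter group is finitely generated over $\mathbb Z[1/\ell]$, so the first image has finite index in the second. The tower $\Lambda^q(B_n)$ is therefore Mittag-Leffler, and the Milnor sequence proves the claim.

*Step 2: $N$ is a point.* Multiplication induces $m:B\times BS\to B$, which is the identity on $B\times\mathrm{pt}$. In $\Lambda^*(B_n\times BS)=\Lambda^*(B_n)[[x]]$ we have
$$m^*e(\nu)=\prod_{k\neq0}[k](x)^{\operatorname{rk}\nu_k}+w.$$
Here $[k](x)$ is the $k$-series of the formal group law. The series $w$ has coefficients in the reduced cohomology of $B_n$, so it is nilpotent.

By Landweber's filtration theorem [La2], $MU^*(B_n)$ has a finite filtration whose quotients are shifts of $MU^*$ or of rings $MU^*/(p,v_1,\dots,v_{j-1})$ with $j$ finite. These rings are domains, over which the formal group law has characteristic zero or finite height. So $[k](x)\ne0$ over each of them. Hence the product above acts injectively on $\Lambda^*(B_n)[[x]]$.

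Adding the commuting nilpotent $w$ preserves injectivity. If $e(\nu)a=0$, it follows that $a|_{B_n}=0$ for all $n$. By Step 1, $a=0$.

*Step 3: general $N$.* Use the Morse–Bott function on $N$ associated with a generator of $S$. The $S$-action gives its negative bundles $L$-invariant complex structures. By Step 2, their Euler classes act injectively on $\Lambda_L^*(Y\times N^S)$. The argument for (2) shows that
$$\Lambda_L^*(Y\times N)\to\Lambda_L^*(Y\times N^S)$$
is injective. By Step 2 again, $e(\nu)$ acts injectively on the target. ∎

## 3. Morse theory of the norm square

We need Kirwan's local description of the strata [K, §4] in a precise form, so we include the argument.

Let $X$ be a Hamiltonian $G$-manifold with proper moment map $\phi$, and put $f=|\phi|^2$. A point $x$ is critical exactly when $x\in X^{\phi(x)}$. By the slice theorem, only finitely many subspaces $\phi_T(x)+\mathfrak t_x^\perp$ occur on any compact set. As in Lemma 1, it follows that each bounded interval contains finitely many critical values. At a critical level $c>0$, the critical set is a finite disjoint union
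$$C=\bigsqcup_\gamma G\cdot A_\gamma,\qquad A_\gamma=X^\gamma\cap\phi^{-1}(\gamma),\qquad \gamma\in\mathfrak t_+,\quad|\gamma|^2=c.$$

**Lemma 4.** *There are $\varepsilon_0>0$ and $G_\gamma$-invariant symplectic submanifolds $Y_\gamma\supset A_\gamma$ such that $\phi^\gamma\ge c$ and $f\geq c$ on $Y_\gamma$, and $Y_\gamma\cap\{f\le c+\varepsilon_0\}$ is compact. For $0<\varepsilon\le\varepsilon_0$, put*
$$U^\varepsilon=\{f<c+\varepsilon\},\qquad Y_\gamma^\varepsilon=Y_\gamma\cap U^\varepsilon,\qquad\Sigma^\varepsilon=\bigsqcup_\gamma G\times_{G_\gamma}Y_\gamma^\varepsilon .$$
*The choices can be made so that the following hold.*

*(a) The action map $i:\Sigma^\varepsilon\to U^\varepsilon$ is a closed embedding with symplectic image.*

*(b) The restriction $h_{G_\gamma}(Y_\gamma^{\varepsilon_0})\to h_{G_\gamma}(Y_\gamma^\varepsilon)$ is an isomorphism.*

*(c) The sequence $h(\Sigma^\varepsilon)\xrightarrow{i_!}h(U^\varepsilon)\to h(\{f<c\})$ is exact. If $h$ is regular, the second map is onto.*

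*Proof.* Fix an invariant compatible almost complex structure. The Hessian $Q$ of the Morse–Bott function $\phi^\gamma$ splits $TX|_{X^\gamma}$ into complex subbundles $T^-\oplus T^0\oplus T^+$. Up to an overall sign, $Q(u,v)=\omega(\gamma u,v)$.

Let $Y_\gamma$ be the exponential image of a small invariant neighbourhood of $A_\gamma$ in the total space of $T^+$. It is symplectic. On it, $\phi^\gamma\ge c$, with equality only on $X^\gamma$. The identity
$$f-c=|\phi-\gamma|^2+2(\phi^\gamma-c)\tag{3}$$
shows that $f\ge c$ on $Y_\gamma$, with equality exactly on the compact set $A_\gamma$.

(a) Let $x\in A_\gamma$ and $\mathfrak m=[\gamma,\mathfrak g]$. For $\xi\in\mathfrak m$, differentiating $\langle\operatorname{Ad}_{\exp t\xi}\gamma,\gamma\rangle$ twice gives
$$Q(\xi x,\xi x)=-|[\xi,\gamma]|^2.$$
Since $Q\ge0$ on $T_xY_\gamma$, the action map is an immersion along $\bigsqcup G\times_{G_\gamma}A_\gamma$. It is injective there because $\phi=\gamma$ on $A_\gamma$. After shrinking the $Y_\gamma$, it is an embedding. Call its image $\Sigma$.

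We have $T_x\Sigma=T^0\oplus W$, where $W=\mathfrak mx\oplus T^+\subset T^-\oplus T^+$. The form $Q$ is negative definite on the first summand of $W$ and positive definite on the second, so it is nondegenerate on $W$. Since $\gamma W=W$, the space $W$ is symplectic. Its $\omega$-complement and its $Q$-complement in $T^-\oplus T^+$ coincide. This complement is the symplectic normal space $\nu_x$ of $\Sigma$, and it lies in $T^-$.

Also $\nu_x\subset(\mathfrak gx)^\omega=\ker d\phi_x$. By (3), the Hessian of $f$ on $\nu_x$ is $2Q$, which is negative definite.

Shrink the $Y_\gamma$ so that $\Sigma$ is symplectic. Shrink again, and choose $\varepsilon_0$, so that $\Sigma\cap\{f\le c+\varepsilon_0\}$ is compact and $(c,c+\varepsilon_0]$ contains no critical value. This proves (a).

(b) Now choose an invariant compatible almost complex structure $J$ that preserves $T\Sigma$ along this compact set. The vector $\nabla f(x)$ lies in $J(\mathfrak gx)$, so $\nabla f$ is tangent to $\Sigma^{\varepsilon_0}$. Its flow shows that $\Sigma^\varepsilon\subset\Sigma^{\varepsilon_0}$ is an equivariant homotopy equivalence.

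(c) Let $\delta$ be the squared distance to $\Sigma$ near $C$. Since $\nabla f$ is tangent to $\Sigma$, the derivative of $\delta$ along $-\nabla f$ vanishes to second order on $\Sigma$. At points of $C$, its quadratic part in the normal directions is $-2\operatorname{Hess}f$, which is positive definite. So $\delta$ is nondecreasing along downward trajectories near $C$.

A trajectory in $U^\varepsilon\smallsetminus\Sigma$ therefore cannot have its limit set in $C$. It must enter $\{f<c\}$, and it then stays there. Hence the flow carries every compact subset of $U^\varepsilon\smallsetminus\Sigma$ into $\{f<c\}$ in finite time. So the inclusion $\{f<c\}\subset U^\varepsilon\smallsetminus\Sigma$ is an equivariant weak equivalence, and thus an equivariant homotopy equivalence. The Thom–Gysin sequence gives the stated exactness.

For surjectivity, it suffices to show that $e(\nu)$ acts injectively on $h_{G_\gamma}(Y_\gamma^\varepsilon)$. Let $Y^0\subset Y_\gamma^\varepsilon$ be a compact invariant neighbourhood of $A_\gamma$ in $X^\gamma$ with smooth boundary. For small $\varepsilon'$, scaling the fibres of $T^+$ deforms $Y_\gamma^{\varepsilon'}$ into $Y^0$ inside $Y_\gamma^\varepsilon$. By (b), restriction from $Y_\gamma^\varepsilon$ to $Y^0$ is injective. Now apply regularity on $Y^0$, using a generic circle in the closure of $\exp\mathbb R\gamma$. ∎

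**Corollary 5.** *If $h$ is regular, then $h(X)\to h(\{f<s\})$ is onto for every $s>0$.*

*Proof.* Cross the critical values one at a time. If there are infinitely many, use the Milnor sequence. ∎

We also use Duistermaat's theorem [Ler]: for small $s>0$, the gradient flow gives an equivariant deformation retraction of $\{f<s\}$ onto $\phi^{-1}(0)$.

## 4. The kernel in a regular theory

Throughout this section we assume (H1) and put $f=|\mu|^2$. The function $\mu^\beta$ need not be proper. The next lemma deals with this.

**Lemma 6.** *Let $\beta\in\mathcal B$, $c=|\beta|^2$ and $H=\{\mu^\beta<c\}$. Then $H$ deformation retracts $G_\beta$-equivariantly onto a compact subset $H_0$.*

*Proof.* The function
$$\Psi(y)=\frac{1+|y|^2}{c-\langle y,\beta\rangle}$$
is positive and convex on the half-space $\{\langle y,\beta\rangle<c\}$ of $\mathfrak g$. Its nonempty sublevel sets are closed balls. So $\psi=\Psi\circ\mu$ is a $G_\beta$-invariant function on $H$ with compact sublevel sets. It suffices to show that $\psi$ has finitely many critical values.

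The gradient of $\Psi$ at $\mu(x)$ is a positive multiple of $\zeta=2\mu(x)+\psi(x)\beta$. If $x$ is critical, then $x\in M^\zeta$. Equivariance gives $[\zeta,\mu(x)]=0$, so $[\beta,\mu(x)]=0$. After moving $x$ by $G_\beta$, we may assume that $\mu(x)\in\mathfrak t$.

Then $\zeta\in\mathfrak t_x$. So $\mu(x)$ is a critical point of the restriction of $\Psi$ to the affine space $\mu_T(x)+\mathfrak t_x^\perp$. A convex function has at most one critical value, and by (H1) there are finitely many such spaces. ∎

**Proposition 7.** *Let $h$ be regular and $\beta\in\mathcal B$. Use the notation of Lemma 4 for $X=M$ and $c=|\beta|^2$. For all sufficiently small $\varepsilon$, every class in the image of*
$$i_!:h(G\times_{G_\beta}Y_\beta^\varepsilon)\to h(U^\varepsilon)$$
*is the restriction of an element of $\operatorname{Ind}_{G_\beta}^G\mathcal K_\beta(h)$.*

*Proof.* Write $L=G_\beta$ and $Y=Y_\beta$. For $R>0$, put
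$$g=|\mu+R\beta|^2-(R+1)^2c=(f-c)+2R(\mu^\beta-c).$$
Fix $R$ so large that $g<0$ on the compact set $H_0$ of Lemma 6. Let $W=\{g<\varepsilon_0\}$.

Identify $G\times_LM$ with the product of $M$ and the coadjoint orbit of $R\beta$. This product has the proper moment map $(x,\zeta)\mapsto\mu(x)+\zeta$, and $G\times_LW$ is a sublevel set of its norm square. By Corollary 5,
$$h_L(M)\to h_L(W)\quad\text{is onto.}\tag{4}$$

On $Y$ we have $g\ge f-c\ge0$. So $Y'=Y\cap W$ is contained in $Y^{\varepsilon_0}$ and is disjoint from $H_0$. It is closed in $W$ because $Y\cap\{f\le c+\varepsilon_0\}$ is compact. By the triangle inequality, $U^\varepsilon\subset W$ for small $\varepsilon$. For such $\varepsilon$ we have $Y'\cap U^\varepsilon=Y^\varepsilon$.

Let $b\in h_L(Y^\varepsilon)$. By Lemma 4(b), it extends to $Y'$. Push the extension forward to $W$, and use (4) to extend the result to a class $a\in h_L(M)$. Then $a$ vanishes on $W\smallsetminus Y'$, which contains $H_0$. By Lemma 6, it vanishes on $H\supset M_\beta$. Thus $a\in\mathcal K_\beta(h)$.

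The restriction of $\operatorname{Ind}_L^Ga$ to $U^\varepsilon$ is the pushforward of $b$ along
$$G\times_LY^\varepsilon\hookrightarrow G\times_LU^\varepsilon\to U^\varepsilon .$$
This composite is the embedding $i$. The image of $i_!$ does not depend on the orientation, so every element of that image arises in this way. ∎

**Theorem 8.** *Under (H1), for every regular $h$, the Kirwan map is onto and its kernel is $\mathcal J(h)$.*

*Proof.* Surjectivity follows from Corollary 5 and Duistermaat's theorem.

If $a\in\mathcal K_\beta(h)$, then $a|_Z=0$, so $(\operatorname{Ind}a)|_Z=\operatorname{Ind}(a|_Z)=0$. Thus $\mathcal J(h)\subset\ker\kappa$. This inclusion does not use regularity.

Conversely, let $\alpha\in\ker\kappa$, and let $c_1<\dots<c_n$ be the positive critical values of $f$. By Duistermaat's theorem, $\alpha$ vanishes on $\{f<c_1\}$.

Suppose that $\alpha$ vanishes on $\{f<c_k\}$. By Lemma 4(c) and Proposition 7, some element of $\mathcal J(h)$ agrees with $\alpha$ on $\{f<c_k+\varepsilon\}$. Subtract that element. The difference vanishes on $\{f<c_{k+1}\}$, where $c_{n+1}=\infty$. After $n$ steps we reach zero, so $\alpha\in\mathcal J(h)$. ∎

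**Proof of Theorem A.** The exact sequence follows from Lemma 2 and Theorem 8.

Let $L=G_\beta$. In K-theory, $\operatorname{Ind}_T^L\operatorname{Res}_T^L=\mathrm{id}$ [A, Prop. 4.9]. Both maps preserve vanishing on the $L$-invariant set $M_\beta$, so $\mathcal K_\beta(K_G^*)=\operatorname{Ind}_T^L\mathcal K_\beta^T$. Transitivity of induction gives the first equality in (1).

For the second equality, note that $\mathcal K_\beta^T\subset\ker\kappa_T$. Also $\operatorname{Ind}_T^G(\ker\kappa_T)\subset\ker\kappa$, because $Z\subset\mu_T^{-1}(0)$. ∎

## 5. Proof of Theorem B

Assume the hypotheses of Theorem B, and let $\Lambda=MU[1/\ell]$.

### 5.1 Correspondences

Let $N$ be admissible and let $\Gamma\in\Lambda_G^*(Y\times N)$. Define an operator $E_G^*(N)\to E_G^*(Y)$ by
$$\Gamma(a)=(\mathrm{pr}_Y)_!\,(\Gamma\cdot\mathrm{pr}_N^*a).$$
For $\Gamma'\in\Lambda_G^*(N\times N')$, with $N'$ admissible, integration over the middle factor defines $\Gamma\circ\Gamma'\in\Lambda_G^*(Y\times N')$. It satisfies $(\Gamma\circ\Gamma')(a)=\Gamma(\Gamma'(a))$. These constructions commute with pullback in $Y$.

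**Lemma 9.** *Let $N$ be admissible.*

*(a) Every class in $\Lambda_G^*(Z\times N)$ extends to $M\times N$.*

*(b) If $\Gamma\in\Lambda_G^*(M\times N)$ vanishes on $Z\times N$, then $\Gamma(a)\in\mathcal J(E_G^*)$ for every $a\in E_G^*(N)$.*

*Proof.* By Lemma 3, Theorem 8 applies to $h=\Lambda_G^*(-\times N)$. This gives (a). In the situation of (b), it gives $\Gamma=\sum_\beta\operatorname{Ind}\Gamma_\beta$, where $\Gamma_\beta\in\Lambda_G^*((G\times_{G_\beta}M)\times N)$ vanishes over $G\times_{G_\beta}M_\beta$. By base change, $\Gamma_\beta(a)\in\mathcal K_\beta(E_G^*)$. Interchanging the integrations over $N$ and $G/G_\beta$ gives $\Gamma(a)=\sum_\beta\operatorname{Ind}(\Gamma_\beta(a))$. ∎

**Lemma 10.** *There are an admissible $N$ and a class $\Gamma\in\Lambda_G^*(M\times N)$ such that $\Gamma:E_G^*(N)\to E_G^*(M)$ is onto.*

*Proof.* If $M$ is compact, take $N=M$ and the diagonal class $\Gamma=\Delta_!1$.

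In general, take $N=M^\eta$. It is a compact Hamiltonian $G$-manifold, since $\eta$ is central. Let $C_s$ be its part at level $s$ of $\mu^\eta$. Apply (2) to $\mu^\eta$ and the regular theory $\Lambda_G^*(-\times C_s)$. It shows that $t(\Delta_!1)$ extends to a class $\Gamma_s\in\Lambda_G^*(M\times C_s)$.

For $a\in E_G^*(C_s)$, the class $\Gamma_s(a)$ restricts to $t(a)$ on $\{\mu^\eta<s+\varepsilon\}$. In any complex-oriented theory, the image of $t$ is the kernel of restriction to $\{\mu^\eta<s\}$. Induction over the finitely many critical values shows that the $\Gamma_s$ are jointly onto. Let $\Gamma$ be the class equal to $\Gamma_s$ on each $M\times C_s$. ∎

### 5.2 Passing to a free action

**Lemma 11.** *There is a closed stably complex $G$-manifold $V$ such that $G$ acts freely on $\widetilde Z=Z\times V$, together with a class $\theta\in\Lambda_G^*(\widetilde Z)$ satisfying $\pi_!\theta=1$. Here $\pi:\widetilde Z\to Z$ is the projection.*

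*Proof.* If $\ell=1$, take $V$ to be a point.

Otherwise, embed $G$ in $U(n)$. Let $V_1$ be the Stiefel manifold of isometric embeddings $\mathbb C^n\to\mathbb C^k$, and put $V=V_1\times V_1$. The action on $V$ is free. The normal bundle of $V_1$ in $\operatorname{Hom}(\mathbb C^n,\mathbb C^k)$ is the product bundle whose fibre is the space of Hermitian $n\times n$ matrices. Therefore
$$TV\oplus\operatorname{End}(\mathbb C^n)\cong V\times\operatorname{Hom}(\mathbb C^n,\mathbb C^{2k}),$$
so $V$ is stably complex. Choose $k$ so that $V$ is $(\dim Z)$-connected.

Let $B=EG\times_GZ$. Fibrewise Atiyah duality identifies $\Lambda_G^{\dim V}(\widetilde Z)$ with homotopy classes of sections of a bundle of spectra over $B$ with fibre $\Lambda\wedge V_+$. Under this identification, $\pi_!$ is induced by $V\to\mathrm{pt}$. The obstructions to lifting $1$ lie in the groups $H^{q+1}(B;\widetilde\Lambda_q(V))$. The coefficients are constant because $G$ is connected.

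For $q\le\dim Z$, the coefficients vanish. For larger $q$, the groups vanish because $H^*(B;A)=H^*(Z/G;A)$ for every $\mathbb Z[1/\ell]$-module $A$. ∎

### 5.3 A model in which the kernel can be computed

Fix a smooth projective toroidal compactification $\overline G$ of the complexification $G_{\mathbb C}$. It carries left and right actions of $G_{\mathbb C}$. For a torus, it is a smooth projective toric variety. We use the following standard properties; see [BK, §§6.1–6.2] and [B].

* **(T1)** The complement $\overline G\smallsetminus G_{\mathbb C}$ is a normal crossing divisor with smooth invariant components $D_1,\dots,D_m$.
* **(T2)** For each $i$, some cocharacter $\lambda_i:\mathbb C^*\to T_{\mathbb C}$ extends to a curve $\mathbb C\to\overline G$ meeting $D_i$ transversally at $y_i=\lambda_i(0)$. The orbit $G_{\mathbb C}y_iG_{\mathbb C}$ is dense in $D_i$.
* **(T3)** Let $P_i$ be the parabolic subgroup of elements $p$ for which $\lim_{z\to0}\lambda_i(z)^{-1}p\lambda_i(z)$ exists. There is a left-equivariant, right-invariant morphism $D_i\to G_{\mathbb C}/P_i$ sending $y_i$ to the base point.

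Properties (T1) and (T2) come from the local structure theorem, with $\lambda_i$ the primitive generator of a ray of the fan. Property (T3) comes from the morphism to the wonderful compactification of the adjoint group, whose orbit closures fibre over products of flag varieties.

Let $F_i$ be the fibre over the base point in (T3). Let $S_i=\lambda_i(S^1)$, and let $L_i$ be its centralizer in $G$. Then $F_i$ is invariant under the right action, and $D_i=G\times_{L_i}F_i$.

For $p\in P_i$ we have
$$py_i=\lim_{z\to0}\lambda_i(z)\cdot\big(\lambda_i(z)^{-1}p\lambda_i(z)\big)\in y_iG_{\mathbb C}.$$
So $y_iG_{\mathbb C}=P_iy_iG_{\mathbb C}$, and this set is dense in $F_i$. The left action of $S_i$ fixes $y_i$, rotates the transversal curve with weight one, and commutes with the right action. Hence
$$S_i\text{ fixes }F_i\text{ pointwise, and acts there with weight one on the normal bundle }\nu_i\text{ of }D_i.\tag{5}$$

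For a $G\times G$-invariant subset $A\subset\overline G$, put
$$\langle A\rangle=(A\times\widetilde Z)\big/\big((y,z)\sim(yg^{-1},gz)\big),$$
with $G$ acting through its left action on $A$. Set $N_0=\langle\overline G\rangle$ and $N_i=\langle D_i\rangle$, with inclusions $\iota_i:N_i\to N_0$. Define
$$j:\widetilde Z\to N_0,\qquad j(z)=[1,z].$$
By the polar decomposition, $j$ is an equivariant homotopy equivalence from $\widetilde Z$ to $N_0\smallsetminus\bigcup_{i\geq1}N_i$.

**Lemma 12.** *The manifolds $N_0,\dots,N_m$ are admissible. If $h=E_G^*$, or if $h$ is regular, the sequence*
$$\bigoplus_{i=1}^mh(N_i)\xrightarrow{\ \sum\iota_{i!}\ }h(N_0)\xrightarrow{\ j^*\ }h(\widetilde Z)\to0$$
*is exact.*

*Proof.* Put $D_0=\overline G$. Each $N_i$ is a bundle with fibre $D_i$ over the closed manifold $\widetilde Z/G$. Its tangent bundle descends from $TD_i\oplus(TZ/\mathfrak g)\oplus TV$. The bundle $TZ/\mathfrak g$ is symplectic, so $N_i$ is stably complex, compatibly with $\iota_i$.

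An equivariant projective embedding makes $\overline G$ a Hamiltonian $G\times G$-manifold. The moment map for the left action is right-invariant, so it descends to each $N_i$. Its components are the required Morse–Bott functions. Thus the $N_i$ are admissible.

For disjoint subsets $I,I'\subset\{1,\dots,m\}$, put
$$N(I,I')=\bigcap_{i\in I}N_i\smallsetminus\bigcup_{i\in I'}N_i,$$
where the empty intersection is $N_0$. We claim that for $i\in I$, the class $e(\nu_i)$ acts injectively on $h(N(I,I'))$.

Removing an invariant neighbourhood of the normal crossing divisor replaces $N(I,I')$ by an equivariantly homotopy equivalent compact manifold with boundary. By (5), this manifold has the form $G\times_{L_i}Y$, where $S_i$ acts trivially on $Y$ and with weight one on $\nu_i$. For regular $h$, the claim now follows from the definition.

For $h=E_G^*$, let $\mathbb S\to Y$ be the unit circle bundle of $\nu_i$. The group $S_i$ acts freely on $\mathbb S$ with quotient $Y$. So the composite
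$$EL_i\times_{L_i}\mathbb S\to EL_i\times_{L_i}Y\to E(L_i/S_i)\times_{L_i/S_i}Y$$
is a homotopy equivalence. Hence $E_{L_i}^*(Y)\to E_{L_i}^*(\mathbb S)$ is onto, and the Gysin sequence proves the claim.

For $i\notin I\cup I'$, consider the Thom–Gysin sequence
$$h(N(I\cup\{i\},I'))\to h(N(I,I'))\to h(N(I,I'\cup\{i\})).$$
By the claim, the first map is injective in every degree, so the second is onto. It follows that $h(N(I,\emptyset))\to h(N(I,I'))$ is always onto. In particular, $j^*$ is onto.

Suppose that $b\in h(N_0)$ vanishes off $N_1\cup\dots\cup N_k$. Off $N_1\cup\dots\cup N_{k-1}$, it is then the pushforward of a class on $N(\{k\},\{1,\dots,k-1\})$. Extend that class to $b_k\in h(N_k)$. The difference $b-\iota_{k!}b_k$ vanishes off $N_1\cup\dots\cup N_{k-1}$. Descending from $k=m$ shows that $\ker j^*\subset\sum_i\operatorname{im}\iota_{i!}$.

The reverse inclusion holds because $j(\widetilde Z)$ misses $N_1,\dots,N_m$. ∎

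### 5.4 Transfer from the model to $M$

The map $(\pi,j):\widetilde Z\to Z\times N_0$ is a closed embedding over $Z$. Its stable normal bundle is $j^*TN_0-TV$, which is stably complex. By Lemma 9(a), the class $(\pi,j)_!\theta$ extends to a class
$$\Pi\in\Lambda_G^*(M\times N_0).$$
The projection formula gives
$$\Pi(b)|_Z=\pi_!(\theta\cdot j^*b).\tag{6}$$
The same identity holds with an additional factor $N$, that is, for $\Pi\circ\Gamma'$ with $\Gamma'\in\Lambda_G^*(N_0\times N)$.

For $i\ge1$, the image of $(\pi,j)$ misses $Z\times N_i$. So $\Pi|_{M\times N_i}$ vanishes on $Z\times N_i$. By the projection formula and Lemma 9(b),
$$\Pi(\iota_{i!}b)=(\Pi|_{M\times N_i})(b)\in\mathcal J(E_G^*)\qquad\text{for all }b\in E_G^*(N_i).\tag{7}$$

*Surjectivity.* Given $u\in E_G^*(Z)$, Lemma 12 provides $b\in E_G^*(N_0)$ with $j^*b=\pi^*u$. By (6) and $\pi_!\theta=1$, we have $\Pi(b)|_Z=u$.

*The kernel.* The inclusion $\mathcal J(E_G^*)\subset\ker\kappa$ was shown in the proof of Theorem 8.

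Let $\alpha\in\ker\kappa$. By Lemma 10, write $\alpha=\Gamma(a)$, with $N$ admissible, $\Gamma\in\Lambda_G^*(M\times N)$ and $a\in E_G^*(N)$. Apply Lemma 12 to the regular theory $\Lambda_G^*(-\times N)$. It gives $\Gamma'\in\Lambda_G^*(N_0\times N)$ with
$$(j\times1)^*\Gamma'=(\pi\times1)^*(\Gamma|_{Z\times N}).$$
By (6), the class $\Gamma-\Pi\circ\Gamma'$ vanishes on $Z\times N$. Lemma 9(b) therefore gives
$$\alpha-\Pi(\Gamma'(a))\in\mathcal J(E_G^*).$$

On the other hand, $j^*(\Gamma'(a))=\pi^*(\alpha|_Z)=0$. Lemma 12, applied now to $E_G^*$, gives $\Gamma'(a)=\sum_i\iota_{i!}b_i$. By (7), $\Pi(\Gamma'(a))\in\mathcal J(E_G^*)$. Hence $\alpha\in\mathcal J(E_G^*)$, which proves Theorem B. ∎

## 6. Proof of Theorem C

Let $G=T$ and let $h$ be regular. Define $\mathcal K_\xi=\ker(h(M)\to h(M_\xi))$ for every $\xi\in\mathfrak t$, and put $\mathcal J_\Xi=\sum_{\rho\in\Xi}\mathcal K_\rho$. We will prove that
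$$\mathcal K_\xi\subset\mathcal J_\Xi\quad\text{for every }\xi\in\mathfrak t.\tag{8}$$

This suffices. Together with Theorem 8, it gives $\ker\kappa_T=\mathcal J_\Xi$ in every regular theory. The first assertion of Theorem C then follows from (1). For the second, the proof of Theorem B applies unchanged with $\Xi$ in place of $\mathcal B$ in Lemma 9.

By (2), a class that vanishes on $M^\xi\cap\{\mu^\xi<s\}$ vanishes on $\{\mu^\xi<s\}$. Now apply (2) to a generic component of $\mu$ on each component of $M^\xi$. It follows that vanishing on $M^T\cap\{\mu^\xi<s\}$ is already enough.

Define
$$I(\xi)=\{a\in h(M):\ a|_F=0\text{ for every component }F\text{ of }M^T\text{ with }\mu^\xi(F)<1\}.$$
Then $I(0)=0$ and $I(\xi)\subset\mathcal K_\xi$. Also $\mathcal K_\xi=I(s\xi)$ for large $s$. So (8) follows if the set
$$\Omega=\{\xi\in\mathfrak t: I(\xi)\not\subset\mathcal J_\Xi\}$$
is empty. This set is closed, because $I(\xi')\subset I(\xi)$ for all $\xi'$ near $\xi$.

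The hyperplanes orthogonal to the isotropy weights cut $\mathfrak t$ into a fan of pointed cones. Its rays are spanned by the elements of $\Xi$. Thus $\Omega$ misses the origin and all rays.

Suppose that $\Omega$ meets a closed cone $\sigma$ of this fan. Choose linear coordinates on $\mathfrak t$ whose first member is positive on $\sigma\smallsetminus0$. That coordinate is proper on $\sigma$, so $\Omega\cap\sigma$ has a lexicographically smallest point $\xi$. This point lies in the relative interior of a face $\tau$ of dimension at least $2$.

Let $C_1,\dots,C_k$ be the components of $M^\xi$ on which $\mu^\xi=1$. Each $C_i$ contains a fixed point. The weights of $TC_i$ at that point vanish on $\xi$, and hence on $\tau$. So $\operatorname{span}\tau$ acts trivially on $C_i$, and $\mu^v$ is constant on $C_i$ for every $v\in\operatorname{span}\tau$. Since $\dim\tau\ge2$, we can choose a nonzero, lexicographically negative $v_i\in\operatorname{span}\tau$ with $\mu^{v_i}=0$ on $C_i$.

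Let $a\in I(\xi)$. It vanishes on $\{\mu^\xi<1\}$. By (2), we can write $a=a_0+a_1+\dots+a_k$ with the following properties:

* $a_0$ vanishes on every fixed component with $\mu^\xi\le1$;
* for $i\geq1$, the class $a_i$ vanishes on every such component that is not contained in $C_i$.

For small $\delta>0$, it follows that $a_0\in I((1-\delta)\xi)$ and $a_i\in I(\xi+\delta v_i)$. The points $(1-\delta)\xi$ and $\xi+\delta v_i$ lie in $\sigma$ and are lexicographically smaller than $\xi$. So they are not in $\Omega$, and $a\in\mathcal J_\Xi$. This contradicts $\xi\in\Omega$, and proves (8). ∎
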